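# Near-Linear and Subquadratic Approximation Schemes for Touring Nonconvex Regions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The *touring regions problem* asks for a $(1+\epsilon)$-approximate shortest Euclidean path between two given points that meets regions $R_1,\dots,R_n$ in order. For nonconvex regions the exact problem is NP-hard. Previous approximation schemes take at least quadratic time in the worst case, even for disjoint polygons in the plane.

We give a deterministic $\tilde O(N/\epsilon^6)$-time algorithm for nonconvex polygons with $N$ edges in total, provided that consecutive polygons are disjoint. For polygons that intersect arbitrarily we obtain $\tilde O(N^{3/2}/\epsilon^6)$ time. This is the planar case of a randomized $\tilde O(N^{(d+1)/2}/\epsilon^{3d})$-time algorithm for regions made of $N$ simplices in $\mathbb R^d$. The exponent is within $1/2$ of optimal: under the Strong Exponential Time Hypothesis, every constant-factor approximation needs $N^{d/2-o(1)}$ time. For unions of $O(1)$ convex bodies with closest point oracles, we reduce the dependence on $n$ from quadratic to near-linear for disjoint planar regions, and from $n^{2d-1}$ to $\tilde O(n^d)$ in general.

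## 1 Introduction

In the touring regions problem we are given two points and a sequence of regions in $\mathbb R^d$. We want a path between the points that meets the regions in order and is at most $1+\epsilon$ times as long as the shortest such path. This paper concerns nonconvex regions. We show that disjoint polygons can be toured in near-linear time, whatever their shapes. For intersecting polyhedral regions, we determine the exponent of the running time up to an additive $1/2$ in every dimension.

Convexity makes the problem much easier. Dror, Efrat, Lubiw and Mitchell [10] gave exact algorithms for convex polygons, which Tan and Jiang [16] improved. Polishchuk and Mitchell [13] expressed the problem for explicitly described convex bodies as a conic program. The constraints of that program form a chain, which is the kind of structure exploited by the near-linear-time interior point method of Dong, Lee and Ye [9].

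For nonconvex polygons the exact problem is NP-hard [10], even if the polygons are disjoint [1]. Approximation schemes were given by Dror et al. [10], by way of three-dimensional shortest paths [4], and by Mozafari and Zarei [12]. The closest work to ours is that of Qi, Qi and Chen [14]. For $n$ polygons with $N$ edges they obtain $\tilde O(Nn/\epsilon)$ time, with an extra $\tilde O(N^2)$ term if the polygons intersect. For unions of $O(1)$ convex bodies in $\mathbb R^d$ they obtain $\tilde O(n^{2d-1}/\epsilon^{2d-2})$ time. Their bounds are linear in $n$ only for regions that are disjoint, convex and fat. More recently, Casel et al. [5] studied exact algorithms for orthogonal polygons under the Manhattan distance.

The schemes of [12, 14] round each visit to a nearby sample point. Since $n$ rounding errors add up, they space the samples at distance about $\epsilon\cdot OPT/n$. A single edge can then carry $n/\epsilon$ samples, which already forces quadratic time. We avoid this by reusing a solution computed in one place at other places where the regions look nearly the same.

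The online counterpart for convex regions is chasing convex bodies, whose competitive ratio is now known to be $\Theta(d)$ [3, 7, 15]. All our results are offline.

### 1.1 Formal problem description

**Definition 1 (Approximate touring).** We are given $p_0,p_{n+1}\in\mathbb R^d$, nonempty compact regions $R_1,\dots,R_n$, and $0<\epsilon\le1$. A *tour* is a sequence of points $p_i\in R_i$, and its length is $\sum_{i=0}^n\|p_{i+1}-p_i\|$. We must output a tour of length at most $(1+\epsilon)OPT$, where $OPT$ is the minimum length.

**Definition 2 (Disjointness).** An instance is *disjoint* if $R_i\cap R_{i+1}=\emptyset$ for $1\le i<n$. Regions that are not consecutive may intersect.

We use three representations.

- **Unions of convex bodies.** Each region is a union of compact convex *pieces*, and there are $N$ pieces in total. As in [14], an oracle returns the point $\mathrm{closest}_C(z)$ of a piece $C$ nearest to $z$ in constant time. The map $\mathrm{closest}_C$ does not increase distances.
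- **Polyhedral regions.** Each piece is a simplex of dimension at most $d$, given by its vertices. Pieces may overlap.
- **Polygons.** Here $d=2$ and each region is given by its boundary edges, $N$ in total. The edges of one region have disjoint relative interiors. A region may be disconnected, have holes, or degenerate to segments and points. Triangulation turns polygons into polyhedral regions with $O(N)$ pieces in $O(N\log N)$ time.

The dimension $d\ge2$ is constant, and we work on the real RAM with square roots. The notation $\tilde O$ hides powers of $\log(N/\epsilon)$ whose exponents may depend on $d$. We round only numbers of polynomial magnitude, so binary search can replace the floor function.

### 1.2 Summary of results

Our main results are the following two algorithms.

**Theorem 13.** *Disjoint polygons can be toured deterministically in $\tilde O(N/\epsilon^6)$ time.*

**Theorem 9.** *Arbitrary polyhedral regions in $\mathbb R^d$ can be toured, with high probability, in time*
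$$\tilde O\big(N\min(n,\sqrt N)^{d-1}/\epsilon^{3d}\big)\le\tilde O\big(N^{(d+1)/2}/\epsilon^{3d}\big).$$

Theorem 10 gives a conditional lower bound of $N^{d/2-o(1)}$ for the second problem. It also shows that in dimension four and above, neither disjointness nor a constant number of pieces per region allows near-linear time. Tables 1 and 2 compare our bounds with the previous ones.

| Representation | Intersecting? | Previous [14] | New | Source |
|---|---|---|---|---|
| Polygons | No | $\tilde O(Nn/\epsilon)$ | $\tilde O(N/\epsilon^6)$ | Theorem 13 |
| Polygons | Yes | $\tilde O(Nn/\epsilon+N^2)$ | $\tilde O(N\min(n,\sqrt N)/\epsilon^6)$ | Theorem 9 |
| Convex unions (oracle) | No | $\tilde O(n^2/\epsilon)$ | $\tilde O(n/\epsilon^7)$ | Theorem 15 |
| Convex unions (oracle) | Yes | $\tilde O(n^3/\epsilon)$ | $\tilde O(n^2/\epsilon^6)$ | Theorem 6 |

*Table 1: Two dimensions. Convex unions have $O(1)$ pieces per region.*

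| Representation | Previous [14] | New | Lower bound (Theorem 10) |
|---|---|---|---|
| $O(1)$ convex bodies per region | $\tilde O(n^{2d-1}/\epsilon^{2d-2})$ | $\tilde O(n^d/\epsilon^{3d})$ | $n^{(d-1)/2-o(1)}$ |
| $O(1)$ simplices per region | $\tilde O(n^{2d-1}/\epsilon^{2d-2})$ | $\tilde O(n^{(d+1)/2}/\epsilon^{3d})$ | $n^{(d-1)/2-o(1)}$ |
| $N$ simplices in total | $\tilde O(N^2n^{2d-2}/\epsilon^{2d-2})$ | $\tilde O(N^{(d+1)/2}/\epsilon^{3d})$ | $N^{d/2-o(1)}$ |

*Table 2: Intersecting regions in $d$ dimensions. The lower bounds are conditional and hold for every constant approximation factor.*

Our dependence on $1/\epsilon$ is worse than that of [14], so the older algorithms remain preferable for very small $\epsilon$. We also leave a factor of $\sqrt N$ between Theorems 9 and 10. In particular, we do not know whether intersecting polygons can be toured in near-linear time.

### 1.3 Organization of the paper

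Section 2 develops the general algorithm and applies it to unions of convex bodies. Section 3 proves the upper and lower bounds for polyhedral regions. Section 4 treats disjoint regions in the plane. Two proofs are placed in the appendix.

### 1.4 Summary of techniques

**Reusing translated tours (Section 2).** We split the sequence of regions recursively. For each block and each length scale $\rho$, we give two starting points the same *label* only if tours of length at most $\rho$ can be moved from one to the other at a small fraction of $\rho$ in extra length. Each subproblem is then solved once per label. Memoizing translated subproblems at all scales is reminiscent of Gosper's Hashlife [11]. Trees of approximate distance tables are familiar from edit distance [2].

**Random offsets (Section 3).** A block with $T$ simplices can afford an additive error proportional to $T/N$, so a grid with about $(N/T)^d$ cells provides labels. This is efficient for large blocks. For small blocks we instead use an arrangement of about $T$ randomly shifted hyperplanes, in the spirit of geometric random sampling [8]. It has about $T^d$ cells. The two bounds meet at $T=\sqrt N$.

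**Sliding (Section 4).** If consecutive polygons are disjoint, a short tour far from all vertices must visit nearly parallel edges. We can slide it along these edges by a small fraction of the distance to the nearest obstructing vertex. This reduces the number of labels from about $T^2$ to about $T$.

## 2 Unions of convex bodies

### 2.1 Techniques

#### 2.1.1 Normalization

We start from the crude tour of [14], which visits the point of each region nearest to $p_0$. All of these points, and also $p_{n+1}$, lie within distance $OPT$ of $p_0$. The length $L$ of this tour therefore satisfies $OPT\le L\le(2n+1)OPT$.

If $L=0$ we are done. Otherwise we take each of the $O(\log n)$ guesses $L,L/2,L/4,\dots$ as the unit of length, run the algorithm, and keep the shortest tour found. Our time bounds hold for every guess. When proving correctness we may thus assume
$$p_0=0,\qquad \tfrac12\le OPT\le1 .$$

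#### 2.1.2 Labelings

For each region, build a balanced binary tree whose leaves are its pieces. Call its internal nodes *union nodes*. Join these $n$ trees, in order, by a balanced binary tree of *concatenation nodes*. The resulting tree has height $H=O(\log N)$.

A node $v$ has $T_v$ leaves below it, which come from $k_v$ consecutive regions. A *$v$-tour* $\pi$ selects one piece below $v$ from each of these regions, and one point in each selected piece. Let $\mathrm{len}(x,\pi,y)$ be the length of the path from $x$ through these points, in order, to $y$. Put
$$D_v(x,y)=\min_\pi \mathrm{len}(x,\pi,y).$$
This function is 1-Lipschitz in each argument and is at least $\|x-y\|$. If $v$ has children $v'$ and $v''$, then
$$D_v(x,y)=\begin{cases}\min\big(D_{v'}(x,y),\,D_{v''}(x,y)\big)&\text{at a union node},\\ \min_z\big(D_{v'}(x,z)+D_{v''}(z,y)\big)&\text{at a concatenation node}.\end{cases}$$

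Set
$$\eta=\frac{\epsilon}{240(H+1)},\qquad \beta_v=\frac{k_v}{n}+\frac{T_v}{N}.$$
The *scales* of $v$ are the powers of two in $[\beta_v,16]$. There are $O(\log n)$ of them. For a scale $\rho$, let $Z_\rho=(\eta\rho/\sqrt d)\,\mathbb Z^d$. Every point of $\mathbb R^d$ is within $\eta\rho$ of $Z_\rho$.

Let $X$ be the set of points that belong to $Z_\rho$ for some scale $\rho$ of some node and lie within distance $32(H+1)$ of the origin. Then $|X|=(N/\epsilon)^{O(1)}$.

**Definition 3 (Labeling).** A *labeling* for $(v,\rho)$ assigns a label to each point of $X$ so that the following holds. If $x$ and $x'$ have the same label and $\mathrm{len}(x,\pi,y)\le\rho$, then in $\tilde O(k_v)$ time we can compute a $v$-tour $\pi'$ with
$$\mathrm{len}(x',\pi',y+x'-x)\le \mathrm{len}(x,\pi,y)+\eta\rho. \tag{1}$$
The labeling has *size* $s$ if it uses at most $s$ labels, can be built in $\tilde O(s)$ time, and can be evaluated in $\tilde O(1)$ time.

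**Lemma 4 (Grid labeling).** *If $\|x-x'\|\le\eta\rho/2$, then (1) holds with $\pi'=\pi$. Hence the cells of a cubical grid of cell diameter $\eta\rho/2$ form a labeling of size $\tilde O((\epsilon\rho)^{-d})$.*

*Proof.* Each endpoint of the path moves by at most $\eta\rho/2$. ∎

#### 2.1.3 Reusing translated tours

**Lemma 5 (Labeling Lemma).** *Suppose that every node $v$ has a labeling of size at most $sT_v$ at each of its scales. Then a $(1+\epsilon)$-approximate tour can be computed in $\tilde O(Ns/\epsilon^{2d})$ time.*

*Proof.* For a scale $\rho$ of $v$ and points with $\|x-y\|\le\rho$, the *key* of $(x,y)$ consists of:

- the node $v$ and the scale $\rho$;
- the label of $x$;
- the cell containing $y-x$ in a grid of cell diameter $\eta\rho$.

By (1), we have the following property.

> $(\ast)$ If two pairs have the same key, a $v$-tour of length at most $\rho$ for either pair can be converted into a $v$-tour for the other that is longer by at most $2\eta\rho$.

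**Algorithm.** We keep a table indexed by keys. The procedure $\mathrm{Est}(v,x,y)$ looks up the key of $(x,y)$ at every scale $\rho\ge\|x-y\|$ of $v$. It returns the smallest stored value, or $\infty$ if there is none.

When a key is met for the first time, the current pair becomes its *representative* $(x^\circ,y^\circ)$. Let $Z$ be the set of points of $Z_\rho$ within distance $2\rho$ of $x^\circ$. We compute a number $w$ as follows.

1. At a leaf with piece $C$, let $w=\min_{z\in Z}\big(\|x^\circ-\mathrm{closest}_C(z)\|+\|\mathrm{closest}_C(z)-y^\circ\|\big)$.
2. At a union node, let $w=\min\big(\mathrm{Est}(v',x^\circ,y^\circ),\,\mathrm{Est}(v'',x^\circ,y^\circ)\big)$.
3. At a concatenation node, let $w=\min_{z\in Z}\big(\mathrm{Est}(v',x^\circ,z)+\mathrm{Est}(v'',z,y^\circ)\big)$.

The stored value is $w+2\eta\rho$ if $w\le\rho$, and $\infty$ otherwise. We also store the choices that attain $w$.

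The algorithm calls $\mathrm{Est}(\mathrm{root},p_0,p_{n+1})$. With each level of the tree, the starting point of a call moves by at most $2\rho\le32$. Thus every starting point lies in $X$.

**Running time.** Each pair $(v,\rho)$ has $O(sT_v\eta^{-d})$ keys. Creating an entry takes $O(\eta^{-d})$ calls. Each call takes $\tilde O(1)$ time, not counting the entries it creates. Since $\sum_vT_v\le(H+1)N$, the total is $\tilde O(Ns/\epsilon^{2d})$.

**Recovering a tour.** Every finite value of $\mathrm{Est}(v,x,y)$ bounds the length of a $v$-tour for $(x,y)$ that we can construct. Indeed, by induction the stored choices give a tour of length at most $w\le\rho$ for the representative, and we then apply $(\ast)$. This recursion enters one child of a union node and both children of a concatenation node, so it takes $\tilde O(n)$ time at the root.

**Approximation factor.** Let $\kappa=1+24\eta$, so that $\kappa^{H+1}\le e^{\epsilon/10}\le1+\epsilon/5$.

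*Claim.* Consider a call at a node $v$ of height $h$, and put $B=D_v(x,y)+\beta_v$. If $\kappa^{h+1}B\le4$, then $\mathrm{Est}(v,x,y)+\beta_v\le\kappa^{h+1}B$.

We use induction on $h$. Take the power of two $\rho$ with $2B\le\rho<4B$. It is a scale of $v$ and is at least $\|x-y\|$. Let $(x^\circ,y^\circ)$ represent the key of $(x,y)$ at this scale. By $(\ast)$,
$$D_v(x^\circ,y^\circ)\le D_v(x,y)+2\eta\rho\le\rho .$$
Fix an optimal $v$-tour for $(x^\circ,y^\circ)$. Each of its points is within $\rho$ of $x^\circ$, and hence within $\eta\rho$ of a point of $Z$. We show that
$$w+\beta_v\le\kappa^h(B+4\eta\rho). \tag{2}$$
The right side is at most $\kappa^h(1+16\eta)B\le4$. This bound supplies the hypothesis of the claim for the children used below.

- *Leaf.* Choose $z\in Z$ within $\eta\rho$ of the tour's point. Then $\mathrm{closest}_C(z)$ is also within $\eta\rho$ of that point, so $w\le D_v(x,y)+4\eta\rho$.
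- *Union node.* Let $v'$ be the child containing the piece used. Induction gives $w+\beta_{v'}\le\kappa^h(D_v(x^\circ,y^\circ)+\beta_{v'})$. As $\beta_{v'}\le\beta_v$ and $\kappa\ge1$, we may replace $\beta_{v'}$ by $\beta_v$ on both sides.
- *Concatenation node.* Choose $z\in Z$ within $\eta\rho$ of the last point of the tour that belongs to $v'$. Then $D_{v'}(x^\circ,z)+D_{v''}(z,y^\circ)\le D_v(x,y)+4\eta\rho$. Apply induction to both children and use $\beta_{v'}+\beta_{v''}=\beta_v$.

This proves (2). It follows that
$$w+2\eta\rho+\beta_v\le\kappa^h(1+16\eta)B+8\eta B\le\kappa^{h+1}B\le2B\le\rho .$$
In particular $w\le\rho$, so the stored value is $w+2\eta\rho$ and the claim follows.

At the root, $\beta_v=2$ and $B=OPT+2\le3$, so the claim applies. The returned value is at most $OPT+\frac\epsilon5(OPT+2)\le(1+\epsilon)OPT$. ∎

### 2.2 An algorithm for unions of convex bodies

**Theorem 6.** *Arbitrary unions of convex bodies in $\mathbb R^d$ can be toured deterministically in $\tilde O(Nn^{d-1}/\epsilon^{3d})$ time.*

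*Proof.* Fix $(v,\rho)$ and build a quadtree on a cube of side $S=\Theta(H+1)$ containing $X$. For a cell $Q$ of side $r$, let $Q^+$ be the concentric closed cube of side $r+2\rho$.

A piece is *settled* at $Q$ if it contains all corners of $Q^+$ or misses the circumscribed ball of $Q^+$. The oracle decides this in constant time. A settled piece either contains $Q^+$ or is disjoint from it. Starting with all pieces below $v$, we subdivide $Q$ if it has an unsettled piece and its diameter exceeds $\eta\rho/2$. Only the unsettled pieces are passed to its children. The label of a point is its leaf.

For a leaf of diameter at most $\eta\rho/2$, Lemma 4 gives (1). At any other leaf $Q$, every piece contains $Q^+$ or is disjoint from it. A tour of length at most $\rho$ from $x\in Q$ stays in $Q^+$, so it uses only pieces that contain $Q^+$. Its translate by $x'-x$ also stays in $Q^+$, and is therefore a $v$-tour of the same length.

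If $C$ is unsettled at $Q$, then $Q$ lies within $O(r+\rho)$ of $\partial C$. By convexity, the $t$-neighborhood of $\partial C$ has volume $O(tS^{d-1})$ inside the root cube, for $t=O(S)$. So $C$ is unsettled at $O((r+\rho)S^{d-1}/r^d)$ cells of side $r$. Since $r=\Omega(\eta\rho)$ and $\rho\ge1/n$, the labeling has size $\tilde O(T_vn^{d-1}/\epsilon^d)$. Apply Lemma 5. ∎

## 3 Polyhedral regions

### 3.1 Random offsets

The facets of a thin simplex do not control the distance to it, because a point far beyond a sharp corner may violate them only slightly. We first add a constant number of supporting hyperplanes to correct this.

**Lemma 7.** *For a simplex $\sigma$, we can compute in constant time a set $F(\sigma)$ of $O(1)$ nonconstant affine functions with the following properties. Each is $\sqrt d$-Lipschitz and nonpositive on $\sigma$, and every $z\notin\sigma$ satisfies $\mathrm{dist}(z,\sigma)\le\max_{\ell\in F(\sigma)}\ell(z)$.*

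*Proof.* For each vertex $a$ of $\sigma$, let
$$P_a=\{u\in[-1,1]^d:\langle u,a'-a\rangle\le0\text{ for every vertex }a'\text{ of }\sigma\}.$$
This polytope has $O(1)$ vertices. For each nonzero vertex $u$, put the function $z\mapsto\langle u,z-a\rangle$ into $F(\sigma)$.

Given $z\notin\sigma$, let $u$ be the unit vector pointing from $\mathrm{closest}_\sigma(z)$ to $z$. Let $a$ be a vertex of $\sigma$ maximizing $\langle u,\cdot\rangle$. Then $u\in P_a$ and $\langle u,z-a\rangle=\mathrm{dist}(z,\sigma)>0$. Some nonzero vertex of $P_a$ gives at least this value. ∎

We use the following result of Chazelle [6]: an arrangement of $m$ hyperplanes in $\mathbb R^d$ can be preprocessed in $O(m^d)$ time so that the face containing a query point can be found in $O(\log m)$ time. There are $O(m^d)$ faces.

**Lemma 8.** *For polyhedral regions, a labeling for $(v,\rho)$ of size $\tilde O((T_v/\epsilon)^d)$ can be constructed with probability at least $1-(N/\epsilon)^{-c}$, for any constant $c$.*

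*Proof.* Let $\lambda=\sqrt d\,\rho$, and let $F$ be the disjoint union of the sets $F(\sigma)$ over the pieces below $v$. For each $\ell\in F$, draw $t$ independent uniform numbers $\theta\in[-2\lambda,2\lambda]$ and create the hyperplanes $\{\ell=\theta\}$. Here $t$ is a large constant times $\eta^{-1}\log(2N/\epsilon)$. Label each point by its face in the resulting arrangement. This gives the claimed size.

Let $\bar\ell$ denote $\ell$ truncated to the interval $[-2\lambda,2\lambda]$. For $x,x'\in X$, put $\Delta_\ell=|\bar\ell(x')-\bar\ell(x)|$. The probability that no hyperplane separates $x$ from $x'$ is
$$\prod_{\ell\in F}\Big(1-\frac{\Delta_\ell}{4\lambda}\Big)^t\le\exp\Big(-\frac t{4\lambda}\sum_{\ell\in F}\Delta_\ell\Big).$$
Take a union bound over all pairs in $X$. With the stated probability, any two points with the same label satisfy
$$\sum_{\ell\in F}\Delta_\ell\le\eta\rho/2 . \tag{3}$$

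Assume (3), and write $s=x'-x$. Let $q\in\sigma$ be a point of a tour of length at most $\rho$ from $x$. We claim that
$$\ell(q+s)\le\Delta_\ell\qquad\text{for all }\ell\in F(\sigma).$$
Since $\ell(q)\le0$ and $\|q-x\|\le\rho$, we have $\ell(x)\le\lambda$. Also $\Delta_\ell<\lambda$, so $\bar\ell(x')<2\lambda$. Hence $\ell(x')\le\bar\ell(x')\le\bar\ell(x)+\Delta_\ell$. There are two cases.

- If $\ell(x)\ge-2\lambda$, then $\bar\ell(x)=\ell(x)$, and $\ell(q+s)=\ell(q)+\ell(x')-\ell(x)\le\Delta_\ell$.
- If $\ell(x)<-2\lambda$, then $\ell(x')\le-2\lambda+\Delta_\ell$, and $\ell(q+s)\le\ell(x')+\lambda\le\Delta_\ell$.

By Lemma 7, $\mathrm{dist}(q+s,\sigma)\le\sum_{\ell\in F(\sigma)}\Delta_\ell$.

To obtain $\pi'$, translate the tour by $s$ and project each point back onto its piece. Different points of the tour use different leaves of the tree. The projections therefore move the points by at most $\eta\rho/2$ in total, by (3). They add at most $\eta\rho$ to the length, which proves (1). ∎

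**Theorem 9.** *Arbitrary polyhedral regions in $\mathbb R^d$ can be toured, with high probability, in $\tilde O\big(N\min(n,\sqrt N)^{d-1}/\epsilon^{3d}\big)$ time.*

*Proof.* Every scale of $v$ satisfies $1/\rho\le1/\beta_v\le\min(n,N/T_v)$. Put $M=\min(T_v,n,N/T_v)$. Use Lemma 8 if $M=T_v$, and Lemma 4 otherwise. In both cases the size is $\tilde O((M/\epsilon)^d)$.

Since $M\le T_v$ and $M\le\min(n,\sqrt N)$, we have $M^d\le T_v\min(n,\sqrt N)^{d-1}$. With high probability all $\tilde O(N)$ random labelings are valid, and Lemma 5 applies. The output is a feasible tour even if some labeling fails, since each point is projected onto a piece of its region. ∎

### 3.2 Lower bounds

In the *$d$-orthogonal vectors problem* we are given vectors $a_{j,u}\in\{0,1\}^q$ for $j\in[d]$ and $u\in[U]$. A *solution* is a tuple $(u_1,\dots,u_d)$ such that for every $c\in[q]$, some $j$ has $a_{j,u_j}[c]=0$.

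The randomized Strong Exponential Time Hypothesis (SETH) implies that for fixed $d\ge2$ and $\gamma>0$, the existence of a solution cannot be decided in $O(U^{d-\gamma}\,\mathrm{poly}(q))$ time [17, 18]. As usual, we assume this in the model of computation under consideration. Our reductions use only rational coordinates with logarithmically many bits.

**Theorem 10.** *Assume SETH, and fix $d\ge3$, $\alpha\ge1$ and $\gamma>0$. There is no $O(N^{d/2-\gamma})$-time $\alpha$-approximation for touring any of the following:*

*(a) polyhedral regions in $\mathbb R^d$;*

*(b) pairwise disjoint polyhedral regions in $\mathbb R^{d+1}$;*

*(c) regions in $\mathbb R^{d+1}$ that are each a union of at most four axis-parallel boxes.*

*Proof.* (a) For $c\in[q]$, define
$$Q_c=\bigcup_{(j,u)\,:\,a_{j,u}[c]=0}\{x\in[1,U]^d:x_j=u\}.$$
This is a union of $O(U)$ simplices. If some $Q_c$ is empty, there is no solution. Otherwise call the sequence $Q_1,\dots,Q_q$ a *round*, and repeat it $r=\lceil10\alpha dU\rceil$ times. The tour starts and ends at the origin. The instance has $N=O(U^2q)$ pieces.

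A solution is a point that lies in every $Q_c$. If one exists, then $OPT\le2\sqrt d\,U$.

Conversely, suppose a tour travels less than $1/2$ within some round. Let $(u_1,\dots,u_d)$ be an integer point nearest to the first point of that round. Every point $x$ of the round satisfies $|x_j-u_j|<1$ for all $j$. The point chosen in $Q_c$ has an integer coordinate $x_j$ with $a_{j,x_j}[c]=0$, and necessarily $x_j=u_j$. Thus $(u_1,\dots,u_d)$ is a solution.

If there is no solution, every tour therefore has length at least $r/2\ge5\alpha dU$. An $\alpha$-approximation distinguishes the two cases. With the stated running time, it would decide the problem in $O((U^2+U^{d-2\gamma})\,\mathrm{poly}(q))$ time, contradicting SETH.

(b) Place the $i$th region of the instance above at height $i/n$ in a new coordinate. The regions become pairwise disjoint. The optimum does not decrease, and it increases by at most $2$. Since $2\sqrt d\,U+2\le4dU$, the two cases can still be distinguished.

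Part (c) is proved in Appendix A.1. ∎

## 4 Disjoint regions in two dimensions

### 4.1 Techniques

We first replace disjoint polygons by their boundaries. If $p_0\in R_1$, we set $p_1=p_0$ and delete $R_1$. After this, every tour has $p_{i-1}\notin R_i$ for $1\le i\le n$. For $i=1,\dots,n$ in turn, move $p_i$ to the first point at which the segment from $p_{i-1}$ to $p_i$ meets $R_i$. This does not lengthen the tour.

We may therefore take the edges as the pieces. After normalizing, we clip them to $[-1,1]^2$, which contains every optimal tour. A guess that empties a region is discarded. We use just one property of the resulting instance:

> $(\dagger)$ Distinct edges of positive length from the same region, or from consecutive regions, have disjoint relative interiors.

Fix a node $v$ and a scale $\rho$, and write $T=T_v$. A *vertex* is an endpoint of an edge below $v$. Let $E$ be the set of edges below $v$ that belong to the first region represented at $v$.

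An edge is *flat* if its slope lies in $[-1,1]$ or it is a single point. The other edges are handled by exchanging the coordinates. For a nonvertical edge $e$, let $e(a)$ be the height of its supporting line at abscissa $a$. We say that $e$ *spans* an interval contained in its horizontal projection. Dyadic intervals are half-open.

#### 4.1.1 Anchors

Many edges of $E$ can pass close to one vertex. To avoid charging that vertex once for each of them, we select a sparse family of representative edges.

**Lemma 11 (Anchors).** *In $\tilde O(T)$ time we can find $\tilde O(T)$ pairs $(f,I)$, called anchors. In each, $f\in E$ is a flat edge spanning a dyadic interval $I$ of length at least $\rho$. They satisfy:*

1. *Two anchors with the same interval $I$ are more than $\rho/2$ apart vertically throughout $I$.*
2. *Let $x=(a,b)$ be within $\rho$ of a flat edge of $E$. Then either $x$ is within $6\rho$ of a vertex, or some anchor $(f,I)$ has $a\in I$ and $|b-f(a)|\le4\rho$.*

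*Proof.* Write $3I$ for the interval concentric with $I$ and three times as long. Assign a flat edge $e\in E$ to each maximal dyadic interval $I$ of length at least $\rho$ for which $e$ spans $3I$. Such an interval is within $6|I|$ of an end of the projection of $e$. So each edge is assigned to $O(1)$ intervals of each of $O(\log n)$ lengths.

Let $e$ and $e'$ be assigned to $I$. By $(\dagger)$, the affine function $e(\cdot)-e'(\cdot)$ does not change sign on $3I$. Its absolute value therefore varies by a factor of at most $2$ on $I$.

Sort the edges assigned to $I$ by height at the midpoint of $I$. Greedily select edges whose heights there differ by more than $\rho$, so that each assigned edge is within $\rho$ of a selected one at the midpoint. The selected edges are the anchors for $I$. They satisfy item 1, and each assigned edge stays within vertical distance $2\rho$ of one of them throughout $I$.

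Now let $x$ be within $\rho$ of a flat edge $e\in E$. If $e$ spans $[a-2\rho,a+2\rho]$, then $e$ is assigned to an interval containing $a$. Since $|b-e(a)|\le\sqrt2\rho$, one of the anchors for this interval satisfies item 2. Otherwise the point of $e$ nearest to $x$ is within horizontal distance $3\rho$ of an endpoint of $e$. Then $x$ is within $(1+3\sqrt2)\rho<6\rho$ of that endpoint. ∎

#### 4.1.2 Sliding

The next lemma is where the disjointness of consecutive regions is used. Its bound does not depend on the number of regions visited.

**Lemma 12 (Sliding).** *Let $f\in E$ be flat, let $x=(a,b)$ satisfy $|b-f(a)|\le4\rho$, and let $\Lambda\ge30\rho$. Suppose that $f$ spans $Y=(a-\Lambda,a+\Lambda)$ and that no vertex lies in the parallelogram*
$$\Pi=\{(\xi,\zeta):\xi\in Y,\ |\zeta-f(\xi)|\le50\rho\}.$$
*Consider a $v$-tour of length at most $\rho$ from $x$ that uses edges $e_1,\dots,e_k$. Then every $e_i$ spans $Y$. If $m_i$ is the slope of $e_i$ and $m_0$ is the slope of $f$, then*
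$$\sum_{i=1}^k|m_i-m_{i-1}|\le\frac{30\rho}{\Lambda}.$$

*Proof.* Let $q_i=(a_i,b_i)\in e_i$ be the points of the tour. Put $e_0=f$, $q_0=(a,f(a))$ and $\ell_i=\|q_i-q_{i-1}\|$. Then $\sum_i\ell_i\le5\rho$ and $|a_i-a|\le\rho$. In particular, every $q_i$ lies in $\Pi$.

The set $\Pi$ is convex, contains $q_i$, and contains no endpoint of $e_i$. Hence $e_i$ has positive length, and:

> $(\ddagger)$ Every point of $\Pi$ on the supporting line of $e_i$ lies in the relative interior of $e_i$.

We prove by induction on $i\ge1$ that $e_i$ is nonvertical and that
$$|m_i-m_{i-1}|\le\frac{6\ell_i}{\Lambda},\qquad |e_i(\xi)-e_{i-1}(\xi)|\le9\ell_i\quad\text{for all }\xi\in Y. \tag{4}$$
Assume this for all smaller indices. Summing gives $|m_{i-1}|\le1+30\rho/\Lambda\le2$, and $|e_{i-1}(\xi)-f(\xi)|\le45\rho$ on $Y$. So the supporting line of $e_{i-1}$ stays in $\Pi$ over $Y$.

If $e_i=e_{i-1}$, then (4) is trivial. Otherwise the two supporting lines do not meet over $Y$. A common point would lie in $\Pi$, and so in the relative interior of both edges by $(\ddagger)$, contradicting $(\dagger)$. In particular, $e_i$ is not vertical.

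The affine function $g=e_i(\cdot)-e_{i-1}(\cdot)$ thus has no zero in $Y$. Because $|m_{i-1}|\le2$, we have $|g(a_i)|\le3\ell_i$. The point $a_i$ is at distance at least $\Lambda-\rho$ from both ends of $Y$. It follows that
$$|m_i-m_{i-1}|\le\frac{3\ell_i}{\Lambda-\rho}\le\frac{6\ell_i}{\Lambda},\qquad |g|\le3\ell_i\Big(1+\frac{\Lambda+\rho}{\Lambda-\rho}\Big)\le9\ell_i\ \text{ on }Y.$$
This proves (4).

Summing (4) gives the bound on the slopes. It also shows that every supporting line stays in $\Pi$ over $Y$, so every $e_i$ spans $Y$ by $(\ddagger)$. ∎

### 4.2 Algorithms for disjoint regions

**Theorem 13.** *Disjoint polygons can be toured deterministically in $\tilde O(N/\epsilon^6)$ time.*

*Proof.* By Lemma 5, it suffices to give a labeling of size $\tilde O(T/\epsilon^2)$ for each $(v,\rho)$. Put $\mu=\eta/200$.

**Preprocessing.** In a grid of side $\rho$, mark the $O(T)$ squares that come within $6\rho$ of a vertex.

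Compute the anchors of Lemma 11. For each anchor $(f,I)$, form a sorted set $A(f,I)$. It contains the endpoints of $I$, and the abscissa of every vertex that lies over $I$ within vertical distance $50\rho$ of $f$.

A vertex lies over $O(\log n)$ of the intervals. For each interval, it contributes to $O(1)$ anchors by Lemma 11(1), and these can be found by binary search. The sets $A(f,I)$ therefore have total size $\tilde O(T)$ and can be built in $\tilde O(T)$ time. Repeat this construction with the coordinates exchanged.

**Labels.** Label $x=(a,b)$ by the first rule that applies. Different rules use different labels.

1. If $x$ lies in a marked square, use its grid label from Lemma 4.
2. Suppose some anchor $(f,I)$ has $a\in I$ and $|b-f(a)|\le4\rho$. Choose one, and let $A=A(f,I)$. Let $J$ be the longest dyadic interval containing $a$ with
$$|J|\le\mu\max\big(\rho,\mathrm{dist}(J,A)\big).$$
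Use the label $\big(f,\ I,\ J,\ \lfloor(b-f(a))/(\mu\rho)\rfloor\big)$.
3. Apply rule 2 with the coordinates exchanged.
4. Use a single default label.

Each rule can be evaluated in $\tilde O(1)$ time by binary search.

Rule 1 uses $O(T/\eta^2)$ labels. In rule 2, the length of $J$ lies between $\mu\rho/2$ and $O(1)$. By maximality, $J$ is within $O(|J|/\mu)$ of a point of $A$. Each anchor thus has $\tilde O(|A|/\mu)$ possible intervals $J$, and $O(1/\mu)$ values for the last component. The total number of labels is $\tilde O(T/\epsilon^2)$.

**Verification of (1).** Rule 1 is covered by Lemma 4. By Lemma 11(2), a point with the default label is farther than $\rho$ from all of $E$. No tour of length at most $\rho$ starts there, so there is nothing to check. By symmetry, only rule 2 remains.

Let $x$ and $x'$ share a label of rule 2, and put $\Lambda=\mathrm{dist}(J,A)$. If $m_0$ is the slope of $f$, then
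$$x'-x=(s,\,m_0s+t),\qquad |s|\le\mu\max(\rho,\Lambda),\qquad |t|\le\mu\rho .$$
If $\Lambda<30\rho$, then $\|x'-x\|\le61\mu\rho\le\eta\rho/2$, and Lemma 4 applies.

Suppose $\Lambda\ge30\rho$. The interval $Y=(a-\Lambda,a+\Lambda)$ contains no point of $A$. It therefore lies in $I$, and the parallelogram $\Pi$ contains no vertex. So Lemma 12 applies to the given tour.

Slide its $i$th point along $e_i$ by the vector $(s,m_is)$. The new abscissa is within $\rho+\mu\Lambda<\Lambda$ of $a$, so the point remains on $e_i$. The two endpoints of the path move by $(s,m_0s+t)$.

The length of a segment changes by at most the norm of the difference between the displacements of its ends. The total increase is therefore at most
$$|s|\sum_{i=1}^k|m_i-m_{i-1}|+|s|\,|m_k-m_0|+2|t|\ \le\ 2\mu\Lambda\cdot\frac{30\rho}{\Lambda}+2\mu\rho\ =\ 62\mu\rho\ \le\ \eta\rho .$$
This proves (1). ∎

Finally, we extend the result to curved regions. The polygonal approximation in [14] has the same error everywhere. We allow a larger error at points far from the next region, which needs far fewer vertices. The proof of the following lemma is in Appendix A.2.

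**Lemma 14.** *Let $C,C'$ be disjoint compact convex sets in the plane, given by closest point oracles, and let $\tau=\epsilon/n$. In $\tilde O(1/\epsilon)$ time we can find a set $S\subseteq C$ of $\tilde O(1/\epsilon)$ points such that, for all $p\in C$ and $p'\in C'$ in the unit disk,*
$$\mathrm{dist}(p,\mathrm{conv}\,S)\le2\epsilon\|p-p'\|+7\tau .$$

**Theorem 15.** *Disjoint planar regions, each a union of $O(1)$ convex bodies, can be toured deterministically in $\tilde O(n/\epsilon^7)$ time.*

*Proof.* If $p_{n+1}\in R_n$, set $p_n=p_{n+1}$ and delete $R_n$. We may then treat $\{p_{n+1}\}$ as a region $R_{n+1}$ disjoint from its predecessor. Normalize as in Section 2.1.1, so that an optimal tour lies in the unit disk.

For each piece $C$ of $R_i$, apply Lemma 14 to $C$ and each piece of $R_{i+1}$. Replace $C$ by the convex hull of all the points obtained. Each new region is a subset of the old one, so the instance remains disjoint.

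Each new region is a union of $O(1)$ convex polygons with $\tilde O(1/\epsilon)$ vertices. Two convex boundaries meet in a linear number of components. After edges are split at their intersections, the region is therefore a polygon with $\tilde O(1/\epsilon)$ edges, and it can be computed in $\tilde O(1/\epsilon)$ time.

Move each point $p_i$ of an optimal tour to the nearest point of its new region. The length increases by at most
$$2\sum_{i=1}^n\big(2\epsilon\|p_i-p_{i+1}\|+7\tau\big)\le4\epsilon\,OPT+14\epsilon\le32\epsilon\,OPT .$$
Apply Theorem 13 with $N=\tilde O(n/\epsilon)$, and decrease $\epsilon$ by a constant factor. ∎

## A Appendix

### A.1 Polyhedral regions: omitted proofs

*Proof of Theorem 10(c).* We use an extra coordinate $z$ to record which of the $d$ vectors has a zero in the position being checked. Put $K=\lceil10\alpha dq\rceil$ and $\delta=1/K$. For $j\in[d]$ and $u\in[U]$, define
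$$G_{j,u}=\{(x,z)\in[1,U]^d\times[\delta,d\delta]\ :\ |x_j-u|\ge1\ \text{ or }\ |z-j\delta|\ge\delta\}.$$
This is a nonempty union of at most four boxes.

A *pass* for $c\in[q]$ lists all $G_{j,u}$ with $a_{j,u}[c]=1$. A *round* consists of $K$ passes for $c=1$, then $K$ passes for $c=2$, and so on. The instance consists of $r=\lceil10\alpha dU\rceil$ rounds, with both endpoints at the origin. It has size $N=O(U^2q^2)$.

Suppose there is a solution. Keep $x$ equal to it. During the passes for $c$, set $z=j\delta$ for some $j$ with $a_{j,x_j}[c]=0$. This point belongs to every region in those passes. The tour has length at most
$$2dU+rqd\delta\le\frac{3r}{10\alpha}.$$

Now suppose there is no solution, and that some tour travels less than $1/2$ within a round. As in part (a), there is an integer point $(u_1,\dots,u_d)$ with $|x_j-u_j|<1$ for all $j$ throughout the round. Some $c$ has $a_{j,u_j}[c]=1$ for all $j$.

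Consider a pass for this $c$. At its first point, $|z-j\delta|\le\delta/2$ for some $j$. At its visit to $G_{j,u_j}$, we must have $|z-j\delta|\ge\delta$. The tour therefore travels at least $\delta/2$ within the pass. Over the $K$ passes for $c$ it travels at least $1/2$, a contradiction.

So every tour has length at least $r/2$ when there is no solution. An $\alpha$-approximation distinguishes the two cases, and we conclude as in part (a). ∎

### A.2 Disjoint regions in two dimensions: omitted proofs

*Proof of Lemma 14.* We use ternary search. Suppose a convex function on an interval of length $O(1)$ has Lipschitz constant $(n/\epsilon)^{O(1)}$. Then $\tilde O(1)$ evaluations minimize it to any additive accuracy $(\epsilon/n)^{O(1)}$. Approximate evaluations suffice: by convexity, an error of $\nu$ costs at most $2\nu$ each time a third of the interval is discarded. Nesting the search handles any constant number of variables. The oracles evaluate distances to $C$ and $C'$.

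**Finding a separating direction.** For $u$ on the boundary of the square $[-1,1]^2$, define
$$\varphi(u)=\min_{z\in[-1,1]^2}\big(\langle u,z\rangle+2\,\mathrm{dist}(z,C)\big),\qquad \psi(u)=\min_{z\in[-1,1]^2}\big(-\langle u,z\rangle+2\,\mathrm{dist}(z,C')\big).$$
Both functions are concave and $O(1)$-Lipschitz on each side of the square.

Since $C$ and $C'$ are disjoint, some such $u$ and some $\theta_0$ satisfy $\langle u,\cdot\rangle\ge\theta_0$ on $C$ and $\langle u,\cdot\rangle\le\theta_0$ on $C'$. As $\|u\|\le2$, this $u$ has $\varphi(u)\ge\theta_0$ and $\psi(u)\ge-\theta_0$. By searching the four sides, we can therefore find $u$ and $\theta$ with
$$\varphi(u)+\psi(u)\ge-\tau,\qquad \varphi(u)-\tau\le\theta\le\varphi(u).$$
Put $h(z)=\langle u,z\rangle-\theta$. For $p\in C$ and $p'\in C'$ in the unit disk, we get $h(p)\ge0$ and $h(p')\le2\tau$. Hence
$$0\le h(p)\le2\|p-p'\|+2\tau\le6. \tag{5}$$

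**Slicing.** Set $h_0=0$ and $h_{j+1}=(1+\epsilon)h_j+\tau$, stopping once $h_j>6$. This takes $\tilde O(1/\epsilon)$ steps. Let $w$ be a unit vector perpendicular to $u$, and define the rectangles
$$G_j=\{z: h_j\le h(z)\le h_{j+1},\ |\langle w,z\rangle|\le1\}.$$
Since $\|u\|\ge1$, the thickness of $G_j$ in direction $u$ is at most $\epsilon h_j+\tau$.

For each $j$ and each sign, find $z^\pm\in G_j$ that minimizes
$$\pm\langle w,z\rangle+\mathrm{dist}(z,C)/\tau$$
to within $\tau$. Add $\mathrm{closest}_C(z^\pm)$ to $S$. This takes $\tilde O(1/\epsilon)$ time in total.

Let $p$ and $p'$ be as in the statement. By (5), $p$ lies in some $G_j$. Comparing $z^\pm$ with $p$ in the minimization gives
$$\pm\langle w,z^\pm\rangle\le\pm\langle w,p\rangle+\tau,\qquad \mathrm{dist}(z^\pm,C)\le\tau(2+\tau)\le3\tau .$$
Some point of the segment $z^+z^-$ therefore has $w$-coordinate within $\tau$ of that of $p$. This point lies in $G_j$, so it is within $\epsilon h_j+2\tau$ of $p$. It is also within $3\tau$ of $\mathrm{conv}\,S$. Using $h_j\le h(p)$ and (5), we obtain
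$$\mathrm{dist}(p,\mathrm{conv}\,S)\le\epsilon h_j+5\tau\le2\epsilon\|p-p'\|+7\tau. \qquad ∎$$
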